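\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\bM}{\mathbf{M}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[equation]{Remark}
\newtheorem{eg}[equation]{Example}
\newtheorem{notation}[equation]{Notation}
\newtheorem{assump}[equation]{Assumption}

\begin{document}

\title[Unipotent flows with moving marked points]{Unipotent flows with moving marked points on translation surfaces}
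\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mark $k$ points on each surface in an $\SL(2,\R)$-orbit closure of translation surfaces. We study the unipotent flows that shear the surface while the marked points travel horizontally at constant speeds, and we classify their ergodic measures over the affine measure of the orbit closure. For Veech surfaces and zero speeds this is a theorem of Eskin, Marklof and Morris. Unless the surfaces cover tori, each such measure is a horizontal translate of an affine measure, and is preserved separately by the shear and by the motion of the points. Covers of tori carry further measures, which we also classify. For non-arithmetic Veech surfaces and nonzero speeds we determine when the analogue of Ratner's equidistribution theorem holds. It fails for two points of equal speed.
\end{abstract}

\maketitle

\section{Introduction}

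Let $M$ be a translation surface, and let $\gamma$ be a horizontal ray on $M$, traversed to the right at unit speed. Suppose the surface is sheared by
$u_t=\left(\begin{smallmatrix}1&t\\0&1\end{smallmatrix}\right)$
while the point travels. The result is a curve
\begin{equation}\label{curve}
t\longmapsto\bigl(u_tM,\;u_t\gamma(t)\bigr)
\end{equation}
in the moduli space of surfaces with one marked point. How is this curve distributed?

On a torus, $u_t\gamma(t)+(0,1)=u_t\bigl(\gamma(0)+(0,1)\bigr)$. So a vertical translation turns \eqref{curve} into an orbit of the horocycle flow $U=\{u_t\}$, and Ratner's theorems \cite{RatnerMeas,RatnerEqui} give the answer. In higher genus this identity breaks down as soon as a cone point passes between the ray and its translate.

\subsection*{The horocycle flow and Ratner's Theorem}
A translation surface is a \emph{Veech surface} if its stabilizer in $\SL(2,\R)$ is a lattice. Eskin, Marklof and Morris \cite[Thm.~2.6]{EMM} classified the ergodic $U$-invariant measures on the space $\cX^k$ of surfaces in the orbit of a Veech surface with $k$ marked points. Those that project to Haar measure become $\SL(2,\R)$-invariant and linear after the points are slid horizontally. The same then goes for branched covers.

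Later work enlarged the space. Calta and Wortman \cite{CW} and Bainbridge, Smillie and Weiss \cite{BSW} treated eigenform loci in genus two. Chaika, Weiss and Ygouf \cite{CWY} treated rank one loci with one-dimensional Rel, with marked points added. In general strata, Chaika, Smillie and Weiss \cite{CSW} found non-generic horocycles, and Solan \cite{Solan} has announced a proof of Forni's conjecture on geodesic push-forwards of $U$-invariant measures. All of these results concern the group $U$ itself.

\subsection*{Other unipotent flows}
Ratner's Theorem applies to every unipotent subgroup. Horizontal translations $\phi_x$ of the marked points, with $x\in\R^k$, commute with $U$, so the unipotent group $U\times\R^k$ acts on $\cX^k$ away from the separatrices. Its one-parameter subgroups inside $\R^k$ do not move the surface. They are real Rel flows, and such flows are not rigid in general \cite{Ospina}. Up to speed, the other one-parameter subgroups are
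\[
\psi^a_t=u_t\,\phi_{ta},\qquad a\in\R^k.
\]
For $k=1$ and $a=1$, the orbits are the curves \eqref{curve}.

We classify the invariant measures of $\psi^a$ for every $a$, over the affine measure of any orbit closure. We know of no earlier classification with $a\neq0$ on surfaces with cone points. The answer differs from the homogeneous one. The cone points destroy the exceptional measures that vertical translation provides on a torus, unless the surface covers a torus. Here is a special case.

\begin{thm}\label{intro}
Let $M$ be a Veech surface with no horizontal saddle connection. The following are equivalent.
\begin{enumerate}
\item For every infinite horizontal ray $\gamma$, the curve \eqref{curve} is equidistributed in $\cX^1$.
\item $M$ is not a branched cover of a torus.
\end{enumerate}
\end{thm}

With two rays of the same speed, by contrast, the orbit of a Baire-generic point is not equidistributed for any measure (Theorem~\ref{equi}).

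\subsection*{The method}
We use Ratner's shearing argument, in the form it takes in \cite[\S4]{EMM}. When $a\neq0$, it is no longer enough. Two points at vertical distance $\epsilon$ drift visibly apart in time $1/\epsilon$, but a cone point can separate them in the same time, or much sooner. The new steps are as follows. A counting argument shows that an exceptional measure would be a cross-section of Lebesgue measure. The cross-section attaches to almost every marked surface a discrete subset of a half-plane. Far from the boundary, this set is nearly invariant under the periods of the surface, which forces the periods to be discrete.

We do not treat flows in which the marked points also have a vertical velocity, such as the one in \cite{ElkiesMcMullen}. Nor do we move cone points other than branch points.

The paper is organized as follows. The results are stated in \S\ref{results}, and \S\ref{prelim} contains notation and two lemmas. Shearing is the subject of \S\ref{shear}. The main theorem is proved in \S\ref{mainproof}, and its counterpart for covers of tori in \S\ref{tori}. Individual orbits are studied in \S\ref{orbits}.

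\section{Measure classification}\label{results}

\subsection*{Definitions and notation}
Let $G=\SL(2,\R)$, and let $A$ be the group of matrices $g_s=\operatorname{diag}(e^s,e^{-s})$. We work in a stratum of surfaces of area one. We replace it by a finite cover on which the singularities are labeled and there are no orbifold points. Regular points may be counted as singularities, so the space of tori with an origin is allowed.

Fix a $G$-orbit closure $\cN$, with its affine probability measure $m$ \cite{EMi,EMiMo}. A surface covers a torus exactly when its group of absolute periods is discrete. By ergodicity, this holds for almost every surface in $\cN$ or for almost none. In the first case we call $\cN$ a \emph{locus of torus covers}.

Let $\cX^k$ be the bundle over $\cN$ whose fiber over $M$ is $M^k$, with points $\omega=(M,p_1,\dots,p_k)$. Its \emph{Lebesgue measure} $\lambda$ is $m$ on the base and area on each factor of the fiber.

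For $x,y\in\R^k$, let $\tau_{(x,y)}$ move each $p_i$ along the straight segment with holonomy $(x_i,y_i)$. This map is defined when the segments avoid the singularities, and $g\tau_wg^{-1}=\tau_{gw}$ for $g\in G$. Put $\phi_x=\tau_{(x,0)}$. Let $\Omega\subset\cX^k$ be the set where no $p_i$ is singular or lies on a horizontal separatrix. The group
\[
L=AU\ltimes\R^k
\]
acts continuously on $\Omega$, with $\R^k$ acting by the maps $\phi_x$. Fix $a\in\R^k$, and write $\psi_t=u_t\phi_{ta}$. A \emph{measure over $\cN$} is a probability measure on $\Omega$ that projects to $m$.

By \cite{EMi}, an ergodic $G$-invariant measure over $\cN$ is the affine measure $m_\cL$ of an affine invariant submanifold $\cL\subset\cX^k$. (Some marked points may coincide on $\cL$.) Let $X_\cL$ be the subspace of those $x\in\R^k$ for which the flow $\phi_{tx}$ is tangent to $\cL$. It is the stabilizer of $m_\cL$ in $\R^k$.

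\subsection*{Statement of the main results}
We begin with a short form of the main theorem.

\begin{thm}\label{stiff}
Suppose $\cN$ is not a locus of torus covers. Then every $\psi$-invariant measure over $\cN$ is invariant under both $u_t$ and $\phi_{ta}$.
\end{thm}

This follows, by ergodic decomposition, from the explicit form.

\begin{thm}\label{main}
Suppose $\cN$ is not a locus of torus covers, and let $a\in\R^k$. The ergodic $\psi$-invariant measures over $\cN$ are exactly the measures $(\phi_h)_*m_\cL$, where
\begin{itemize}
\item $h\in\R^k$, and
\item $\cL\subset\cX^k$ is an affine invariant submanifold over $\cN$ with $a\in X_\cL$.
\end{itemize}
\end{thm}

\begin{rmk}\label{reductions}\
\begin{enumerate}
\item Suppose $\cN$ is the orbit of a Veech surface. Then an ergodic measure projects either to $m$ or to a closed horocycle \cite{Dani}. Over a closed horocycle, the marked points stay on horizontal leaves of a cylinder decomposition, and the ergodic measures are those of linear flows on tori.
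\item The restriction to $\Omega$ is handled as in \cite{EMM}. Suppose that an ergodic measure projects to $m$ and puts $p_i$ on a horizontal separatrix. Then $a_i=0$, since otherwise the flow is not defined for all time. So the distance from $p_i$ to the singularity is constant. Sliding $p_i$ onto the singularity removes this coordinate.
\item Let $H$ be a connected subgroup of $U\times\R^k$ that is not contained in $\R^k$. An ergodic measure for $H$ is ergodic for one of the flows $\psi^a$ in $H$ \cite{PughShub}. So our theorems apply to $H$ as well.
\end{enumerate}
\end{rmk}

To include branched covers, fix a set $J$ of pairs of indices. Let $\cX^k_J$ be the set where no $p_i$ is singular and $p_i\neq p_j$ for all $\{i,j\}\in J$. Let $\pi\colon\cY\to\cX^k_J$ be a finite covering to which the action of $G$ lifts. The spaces of covers of a given degree with $k$ moving branch points are examples. The group $L$ acts on the set $\Omega_\cY$ of points above $\Omega$ for which no pair in $J$ lies on a common horizontal leaf. On $\cY$, a measure over $\cN$ is required to be carried by $\Omega_\cY$.

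\begin{cor}\label{covers}
Suppose $\cN$ is not a locus of torus covers, and $\mu$ is an ergodic $\psi$-invariant measure over $\cN$ on $\cY$. Then some $(\phi_h)_*\mu$ is invariant under $G$ and under $\phi_{ta}$.
\end{cor}

The hypothesis on $\cN$ is necessary.

\begin{eg}\label{example}
Let $\cN$ be a locus of torus covers, $k=1$ and $a\neq0$. Map each surface to $\R^2/\Lambda$, where $\Lambda$ is its period lattice, by integrating from a fixed singularity. Choose $p_1$ uniformly among the preimages of $(0,-a)$. Since $u_t(ta,-a)=(0,-a)$, the resulting measure is $\psi$-invariant. It is not $U$-invariant.
\end{eg}

The next theorem shows that this is the only way in which new measures arise. When $\cN$ is the space of tori, $\cX^k$ is a homogeneous space of $G\ltimes(\R^2)^k$, and every $\tau_w$ is defined on all of it.

\begin{thm}\label{torusthm}
Let $\cN$ be the space of tori. The ergodic $\psi$-invariant measures over $\cN$ on $\cY$ are exactly the measures $(\phi_h)_*\nu$, where $h\in\R^k$, and $\nu$ is normalized Lebesgue measure on a connected component of
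$\pi^{-1}\bigl(\tau_{(0,-a)}\cO\bigr)$.
Here $\cO$ is a closed orbit of $G\ltimes W$, for some $G$-invariant subspace $W$ of $(\R^2)^k$.
\end{thm}

This includes marked points on any locus of torus covers, and in particular on arithmetic Veech surfaces. Indeed, the covers of a given degree, with marked points that do not lie above branch points, form a space $\cY$. A marked point above the horizontal leaf of a branch point is removed as in Remark~\ref{reductions}(2).

Finally we turn to individual orbits. A surface $M$ that does not cover a torus has a unique minimal translation quotient $M_{\min}$, and $M_{\min}$ has at most one affine involution $\iota$ with derivative $-1$ \cite{Moller,AW}. We call $a$ \emph{resonant} if there are $i\neq j$ such that either $a_i=a_j$, or $\iota$ exists and $a_i=-a_j$.

\begin{thm}\label{equi}
Let $\cN$ be the orbit of a non-arithmetic Veech surface, and suppose that no $a_i$ is zero.
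\begin{enumerate}
\item If $a$ is not resonant, then every infinite forward $\psi$-orbit over a surface without horizontal saddle connections is equidistributed for $\lambda$.
\item If $a$ is resonant, then the points of $\Omega$ that are not generic for any measure form a residual subset of $\cX^k$.
\end{enumerate}
\end{thm}

\section{Preliminaries}\label{prelim}

\begin{notation}\
\begin{itemize}
\item Until the end of \S\ref{mainproof}, $\mu$ is an ergodic $\psi$-invariant measure over $\cN$.
\item $X$ is the identity component of the stabilizer of $\mu$ in $\R^k$.
\item We give $\R^k$ the maximum norm and the standard basis $e_1,\dots,e_k$. The area of a plane set $B$ is $|B|$.
\item A compact set $K\subset\Omega$ is \emph{uniformly generic} if the averages $\frac1T\int_0^Tf(\psi_t\omega)\,dt$ converge to $\mu(f)$ uniformly on $K$. We require this for each $f\in C_c(\cX^k)$, and for the indicator functions of some sequence of compact subsets of $\Omega$ whose measures tend to $1$. By the theorems of Birkhoff and Egorov, $\mu(K)$ can be made arbitrarily close to $1$.
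\item $\cU_i(\rho,\epsilon)$ is the open set where $p_i$ is joined to a singularity by a segment, possibly of length zero, with holonomy in $(-\rho,\rho)\times(-\epsilon,\epsilon)$.
\item $N(\delta,\epsilon)$ is the complement in $\Omega$ of the sets $\cU_i(|a_i|\delta/\epsilon,\epsilon)$ with $a_i\neq0$.
\end{itemize}
\end{notation}

We will use the following known results.

\begin{thm}\label{known}\
\begin{enumerate}
\item \textup{(\cite{KMS})} The horizontal flow is uniquely ergodic on $m$-almost every surface. Hence, for a $\phi_{te_i}$-invariant measure over $\cN$, the conditional law of $p_i$, given the surface and the other points, is area.
\item \textup{(\cite{EMi})} An ergodic $AU$-invariant probability measure on a stratum, with or without marked points, is $G$-invariant and affine.
\item \textup{(\cite{EMiMo})} The closure of every $AU$-orbit is an affine invariant submanifold, and there are countably many of these.
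\item \textup{(Moore; see \cite{Zimmer})} In a probability-preserving action of $G$, every $U$-invariant function is $G$-invariant.
\end{enumerate}
\end{thm}

The commutation relations of $L$ give
\begin{equation}\label{comm}
\psi_{e^{2s}t}\,g_s=g_s\,\phi_{(e^s-1)ta}\,\psi_t .
\end{equation}

\begin{lem}[Mautner phenomenon]\label{mautner}
Suppose $AU\ltimes\R a$ acts preserving a probability measure. Then every $\psi$-invariant $f\in L^1$ is invariant under $\phi_{ta}$ and $U$.
\end{lem}

\begin{proof}
By \eqref{comm}, $\|g_s\phi_{(e^s-1)ta}f-f\|_1=\|g_sf-f\|_1$. Take $t=\theta/s$ and let $s\to0$. This gives $\phi_{\theta a}f=f$, and invariance under $U$ follows.
\end{proof}

Let $\chi(t)$ be the $m$-measure of the surfaces that have a saddle connection with holonomy in $[-t,t]\times[-2,2]$. Then $\chi(t)\to0$ as $t\to0$.

\begin{lem}\label{avoid}
Let $\nu$ be either a $\psi$-invariant measure over $\cN$, or a weak limit of the averages along a forward $\psi$-orbit whose projection is equidistributed in $\cN$. If $a_i\neq0$, $S>0$ and $S\epsilon\le\rho$, then
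\[
\nu\bigl(\cU_i(\rho,\epsilon)\bigr)\le\frac{4\rho}{|a_i|S}+\chi\bigl((|a_i|S+4\rho)\epsilon\bigr).
\]
\end{lem}

\begin{proof}
Put $R=|a_i|S+4\rho$. The surfaces with a saddle connection in $[-R,R]\times[-2\epsilon,2\epsilon]$ form a closed set. Its measure is $\chi(R\epsilon)$, because $m$ is $A$-invariant. Suppose the surface $M$ of $\omega$ is not in this set. It suffices to show that $\psi_t\omega\in\cU_i(\rho,\epsilon)$ for a set of $t\in[0,S]$ of measure at most $4\rho/|a_i|$.

At such a time, the point $p_i+(ta_i,0)$ of $M$ is joined to a singularity by a segment with holonomy in $(-2\rho,2\rho)\times(-\epsilon,\epsilon)$. Lift the trajectory and all these segments to the universal cover of $M$. If two different singular points occurred, they would be joined by a path of horizontal variation at most $R$ and vertical variation at most $2\epsilon$. The geodesic between them minimizes both variations, so it would contain a forbidden saddle connection. Thus only one singular point occurs, and $ta_i$ lies in an interval of length $4\rho$.
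\end{proof}

\begin{cor}\label{uncut}
For every $\zeta>0$ there are a uniformly generic set $K$ and a $\delta>0$ such that $\mu\bigl(K\cap N(\delta,\epsilon)\bigr)>1-\zeta$ for all small $\epsilon$.
\end{cor}

\begin{proof}
Take $\rho=|a_i|\delta/\epsilon$ and $S=\sqrt\delta/\epsilon$. For small $\epsilon$ the lemma gives the bound $4\sqrt\delta+\chi\bigl(|a_i|(\sqrt\delta+4\delta)\bigr)$, which tends to $0$ with $\delta$.
\end{proof}

\section{Shearing}\label{shear}

The following is a version of Ratner's principle that two generic orbits can drift apart only along the stabilizer of the measure.

\begin{lem}[{cf.\ \cite[Prop.~4.4]{EMM}}]\label{ratner}
Let $K$ be uniformly generic, let $\omega_n,\omega_n'\in K$, and let $T_n\to\infty$. Suppose that
\[
\psi_{T_n\beta_n(\theta)}\,\omega_n'=\Phi_{n,\theta}\bigl(\psi_{T_n\theta}\,\omega_n\bigr)\qquad(0\le\theta\le1),
\]
where
\begin{itemize}
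\item $\beta_n(0)=0$, and $\beta_n$ converges in $C^1$ to a function with positive derivative;
\item the partially defined maps $\Phi_{n,\theta}$ converge to a continuous path $l_\theta\in L$, uniformly in $\theta$ and on compact subsets of $\Omega$.
\end{itemize}
Then every $l_\theta$ preserves $\mu$.
\end{lem}

\begin{proof}
Apply $f\in C_c(\cX^k)$ to both sides, and average over $\theta$ in an interval $I$. The left side tends to $\mu(f)$. On the right, the orbit spends all but an arbitrarily small proportion of its time in a compact subset of $\Omega$, so we may replace $\Phi_{n,\theta}$ by $l_\theta$. The function $f(l_\theta\omega)$ is bounded and continuous on $[0,1]\times\Omega$. Hence the right side tends to the average of $\mu(f\circ l_\theta)$ over $I$. Now shrink $I$ to a point.
\end{proof}

We first deal with $a=0$. The argument is that of \cite[Prop.~5.3]{EMM}, with Theorem~\ref{known}(2) in place of the entropy argument used there. We claim no novelty for it.

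\begin{prop}\label{zero}
If $a=0$, then $\mu=(\phi_h)_*m_\cL$ for some $h$ and $\cL$.
\end{prop}

\begin{proof}
Order the coordinates so that $X$ projects isomorphically onto $\R^d\times0$. By Theorem~\ref{known}(1), $\mu$ projects to Lebesgue measure on $\cX^d$. Let $K$ be uniformly generic with $\mu(K)>0$, and put $v_r=\left(\begin{smallmatrix}1&0\\r&1\end{smallmatrix}\right)$. The image of $K$ in $\cX^d$ has positive measure. So it contains a point $z$ and points $v_{r_n}z$, with $0\neq r_n\to0$.

By compactness, after passing to a subsequence, there are $\omega,\omega_n'\in K$ with $\omega_n'=v_{r_n}\tau_{(x_n,y_n)}\omega$. Here $x_n$ and $y_n$ lie in $0\times\R^{k-d}$ and tend to $0$. We have
\[
u_{t/(1-r_nt)}\,\omega_n'=\begin{pmatrix}(1-r_nt)^{-1}&0\\r_n&1-r_nt\end{pmatrix}\tau_{(x_n+ty_n,\,y_n)}\,u_t\omega .
\]
Let $T_n=1/(2\max(|r_n|,|y_n|))$. We may assume that $T_nr_n\to\rho$ and $T_ny_n\to D$. By Lemma~\ref{ratner}, $\mu$ is preserved by $g_{-\log(1-\rho\theta)}\phi_{\theta D}$ for $0\le\theta\le1$.

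If $\rho=0$, then $D$ is a nonzero vector in $X\cap(0\times\R^{k-d})$, which is impossible. So the stabilizer of $\mu$ in $A\ltimes\R^k$ contains a one-parameter subgroup that is not in $\R^k$. Such a subgroup equals $\phi_hA\phi_{-h}$ for some $h$. Then $(\phi_{-h})_*\mu$ is $AU$-invariant and ergodic. By ergodicity, each coincidence $p_i=p_j$ has probability $0$ or $1$. Delete repeated points and apply Theorem~\ref{known}(2).
\end{proof}

\begin{cor}\label{inX}
If $a\in X$, then $\mu=(\phi_h)_*m_\cL$ for some $h$ and $\cL$ with $a\in X_\cL$.
\end{cor}

\begin{proof}
Now $\mu$ is $U$-invariant. Almost all of its $U$-ergodic components are measures over $\cN$, so they have the form $(\phi_h)_*m_\cL$. Such a measure is $A$-invariant only if $h\in X_\cL$. It therefore determines $\cL$, and it determines $h$ modulo $X_\cL$. Thus the ergodic decomposition is a probability measure on the countable union of the vector spaces $\R^k/X_\cL$. It is invariant and ergodic under translation by $\R a$. So it is a point mass, and $a\in X_\cL$.
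\end{proof}

In the remaining case, shearing restricts the relative position of nearby generic points.

\begin{prop}\label{drift}
Suppose $a\notin X$. Let $K$ be uniformly generic, and let $\delta>0$. There are $r,C>0$ and a function $\eta(\epsilon)\to0$ with the following properties. Suppose that $\omega$ and $\omega'=g_s\phi_x\tau_{(0,y)}\omega$ lie in $K$, with $|s|<r$ and $|x|\le1$.
\begin{enumerate}
\item If $|y|<\epsilon<r$ and $\omega\in N(\delta,\epsilon)$, then
\[
|s|\le C\epsilon\qquad\text{and}\qquad\dist(y+sa,X)\le\eta(\epsilon)\,\epsilon .
\]
\item If $y=0$, then $s=0$ and $\phi_x$ preserves $\mu$.
\end{enumerate}
\end{prop}

\begin{proof}
In case (1), for $0\le t<\delta/\epsilon$, the vertical segment at each $p_i$ sweeps out a rectangle without singularities. Hence $\psi_t\tau_{(0,y)}\omega=\tau_{(ty,y)}\psi_t\omega$, and \eqref{comm} gives
\begin{equation}\label{shearing}
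\psi_{e^{2s}t}\,\omega'=g_s\,\phi_{x+(e^s-1)ta}\,\tau_{(ty,y)}\,\psi_t\omega .
\end{equation}

Take a sequence of such pairs with $s_n\to0$ and $\epsilon_n\to0$. Put $\rho_n=\max(\epsilon_n,|s_n|)$ and $T_n=\delta/(2\rho_n)$. Along any subsequence on which $x_n\to x$ and $T_n(y_n+s_na)\to D$, Lemma~\ref{ratner} applies with $l_\theta=\phi_{x+\theta D}$. So $D\in X$. This shows that $\dist(y_n+s_na,X)=o(\rho_n)$. Since $a\notin X$, it follows that $s_n=O(\epsilon_n)$, and therefore
\begin{equation}\label{little}
\dist(y_n+s_na,X)=o(\epsilon_n).
\end{equation}

Consequently there is an $r>0$ such that $\dist(y+sa,X)\le\epsilon$ whenever $|s|,\epsilon<r$. This gives $|s|\le C\epsilon$. So $s\to0$ as $\epsilon\to0$, and \eqref{little} provides the function $\eta$.

If $y=0$, then \eqref{shearing} holds for all $t$. A sequence with $0\neq s_n\to0$ and $T_n=1/|s_n|$ would give $a\in X$. So $s=0$ if $r$ is small. Then Lemma~\ref{ratner} applies with the constant path $\phi_x$.
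\end{proof}

\section{Proof of Theorem~\ref{main}}\label{mainproof}

Most of the work goes into adding one marked point to Lebesgue measure.

\begin{prop}\label{key}
Suppose $\cN$ is not a locus of torus covers, and $\mu$ projects to Lebesgue measure on $\cX^{k-1}$. Then $a\in X$.
\end{prop}

\begin{assump}
Until the proposition is proved, we assume its hypotheses, and that $a\notin X$.
\end{assump}

\subsection*{Absolute continuity}

\begin{lem}\label{ac}
We have $\dim X=k-1$. Moreover, every $\lambda$-null Borel subset of $\Omega$ that is invariant under $A\ltimes\R^k$ is $\mu$-null.
\end{lem}

\begin{proof}
Fix $\zeta<1/2$, choose $K$ and $\delta$ by Corollary~\ref{uncut}, and put $K_\epsilon=K\cap N(\delta,\epsilon)$. Cover $K$ by finitely many charts
\[
(z,s,x,y)\longmapsto g_s\tau_{(x,y)}\,\xi(z).
\]
Here $z$ lies in a small transversal to the $A$-orbits in $\cN$, and $\xi(z)$ is a continuous choice of marked points on $z$. The variables $s,x,y$ lie in boxes small enough for Proposition~\ref{drift} to apply below.

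In such a chart, $\lambda=dm^\perp(z)\,ds\,dx\,dy$ for a finite measure $m^\perp$. By hypothesis, the image of $\mu$ in the coordinates $(z,s,y_1,\dots,y_{k-1})$ is at most $m^\perp$ times Lebesgue measure. So we can write $\mu=\int\mu^z\,dm^\perp(z)$ in the chart, where the image of $\mu^z$ in the coordinates $(s,y_1,\dots,y_{k-1})$ is at most Lebesgue measure on $\R^k$.

Divide the range of $y$ into cubes of side $\epsilon/4$. Fix $z$, a cube $Y$, and a point $(z,s,x,y)\in K_\epsilon$ with $y\in Y$. Any other such point $(z,s',x',y')$ is its image under
$g_{s'-s}\,\phi_{e^s(x'-x)}\,\tau_{(0,e^{-s}(y'-y))}$.
By Proposition~\ref{drift}(1),
\[
|s'-s|\le C\epsilon,\qquad\dist\bigl(e^{-s}(y'-y)+(s'-s)a,\;X\bigr)\le\eta(\epsilon)\,\epsilon .
\]
Thus $(s'-s,y'-y)$ lies in a ball of radius $O(\epsilon)$, and within $o(\epsilon)$ of a subspace of dimension $1+\dim X$. Therefore
\begin{equation}\label{cube}
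\mu^z\bigl(K_\epsilon\cap\{y\in Y\}\bigr)=O(\epsilon^k),
\end{equation}
and the bound improves to $o(\epsilon^k)$ if $\dim X<k-1$. Both bounds are uniform in $z$ and $Y$.

There are $O(\epsilon^{-k})$ cubes, and $\mu(K_\epsilon)>1/2$. So $\dim X\ge k-1$. Equality holds because $a\notin X$.

Now let $Z$ be an invariant $\lambda$-null set. In a chart, membership in $Z$ depends only on $(z,y)$. So a compact set $Z_0\subset Z$ in the chart projects to a compact null set for $dm^\perp\,dy$. Sum \eqref{cube} over the cubes that meet this projection, and integrate over $z$. We get $\mu(Z_0\cap K_\epsilon)\to0$ as $\epsilon\to0$. By inner regularity, $\mu(Z)\le\zeta$, and $\zeta$ was arbitrary.
\end{proof}

\subsection*{A discrete subset of the half-plane}
We have $e_k\notin X$, since otherwise $\mu=\lambda$ by Theorem~\ref{known}(1). So $X$ is the kernel of a linear form $\ell$ with $\ell(e_k)=1$ and $\ell(a)\neq0$. Pushing $\mu$ forward by $\operatorname{diag}(\varrho,1/\varrho)$ replaces $a$ by $a/\varrho$, and does not change $X$. We may therefore assume that $\ell(a)=1$.

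Let $L$ act on the half-plane $\HH=\{(h,c):c>0\}$ as follows: $AU$ acts linearly, and $\phi_x$ translates by $(-\ell(x),0)$. This action is transitive and preserves area. The stabilizer of $o=(0,1)$ is generated by $\psi_\R$ and $X$, so it preserves $\mu$. Hence we may define $\mu_v=l_*\mu$, where $l$ is any element with $lo=v$. One choice is
\[
l_v=\phi_{-he_k}\,g_{-\log c}\qquad\text{for }v=(h,c).
\]
The measure
\[
\bM=\int_\HH\mu_v\otimes\delta_v\,dv
\]
on $\Omega\times\HH$ is $L$-invariant. We disintegrate it over $\lambda$. This is the usual passage from a cross-section to a point process.

\begin{lem}\label{process}
There are a constant $\kappa>0$ and locally finite sets $\Pi(\omega)\subset\HH$, defined for $\omega$ in an $L$-invariant $\lambda$-conull set, such that $\Pi(l\omega)=l\,\Pi(\omega)$ for $l\in L$, and
\[
\bM=\int\delta_\omega\otimes\Pi_\omega\,d\lambda(\omega),\qquad\text{where }\Pi_\omega=\kappa\sum_{v\in\Pi(\omega)}\delta_v .
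\]
Moreover, for almost every $z\in\cX^{k-1}$, with underlying surface $M_z$,
\begin{equation}\label{mean}
\int_{M_z}\Pi_{(z,p)}\,dp\quad\text{is the area measure of }\HH .
\end{equation}
\end{lem}

\begin{proof}
Let $Z$ be $\lambda$-null. Consider the set of $\omega$ such that $g_s\phi_x\omega\in Z$ for a set of $(s,x)$ of positive measure. It is $\lambda$-null and invariant under $A\ltimes\R^k$, so it is $\mu$-null. By Fubini's theorem, $\mu_v(Z)=0$ for almost every $v$. Hence $\bM$ disintegrates over $\lambda$ into Radon measures $\Pi_\omega$ on $\HH$. By uniqueness they are equivariant almost everywhere, and we may take them strictly equivariant on an invariant conull set \cite[Prop.~B.5]{Zimmer}. This set is conull for every $\mu_v$. Each $\mu_v$ projects to Lebesgue measure on $\cX^{k-1}$, which gives \eqref{mean}.

The function $\Pi_\omega(\{o\})$ is $\psi$-invariant, so it equals a constant $\kappa$ for $\mu$-almost every $\omega$. By equivariance, $\Pi_\omega(\{v\})=\kappa$ for $\bM$-almost every $(\omega,v)$. It remains to see that $\kappa>0$.

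Let $K$ be uniformly generic with $\mu(K)>0$. The set $\{(\omega,v):l_v^{-1}\omega\in K\}$ has positive $\bM$-measure. The stabilizer of $\mu$ in $\R e_k$ is discrete. So Proposition~\ref{drift}(2) shows that the slice of this set over each $\omega$ is discrete. Thus the measures $\Pi_\omega$ have atoms with positive probability.
\end{proof}

In Example~\ref{example}, if the surface is a torus and $a=1$, then $\Pi(\omega)$ consists of the lattice points seen from the marked point. We show next that $\Pi$ behaves in this way in general, in an asymptotic sense.

\subsection*{The key estimate}
For $w\in\R^2$, let $\omega+w$ be the result of moving $p_k$ by $w$. These maps preserve $\lambda$. If $w$ is horizontal, then
\begin{equation}\label{horiz}
\Pi(\omega+w)+w=\Pi(\omega).
\end{equation}

\begin{lem}\label{match}
Let $Q\subset\HH$ be compact, and let $R,\eta>0$. For $w=(x,y)$, call $(\omega,v)$ \emph{matched} if $\Pi(\omega+w)+w$ meets
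\[
v+[-\eta,\eta]\times[-\eta|y|,\eta|y|].
\]
Then the $\bM$-measure of the unmatched pairs in $\Omega\times Q$ tends to $0$ as $y\to0$, uniformly for $|x|\le R$.
\end{lem}

\begin{proof}
Given $\zeta>0$, choose $K$ and $\delta$ by Corollary~\ref{uncut}. Let $\epsilon=C_Q|y|$, where $C_Q>1/c$ for all $(h,c)\in Q$. Let $R'=R+\max_Q|h|$, and fix a small $\eta'<\eta$. Put
\[
\Pi^K(\omega)=\{v\in\Pi(\omega):l_v^{-1}\omega\in K\}.
\]
This is a measurable function of $\omega$, with values in the space of locally finite sets with the vague topology. By Lusin's theorem, $\Pi^K(\omega+(0,y))\to\Pi^K(\omega)$ in $\lambda$-measure as $y\to0$.

The restriction of $\bM$ to $\Omega\times Q$ is finite, and its projection is absolutely continuous with respect to $\lambda$. So, outside a subset of $\Omega\times Q$ of measure at most $\zeta|Q|+o(1)$, the following hold for $v=(h,c)$:
\begin{enumerate}
\item $\omega_0=l_v^{-1}\omega$ lies in $K\cap N(\delta,\epsilon)$;
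\item the rectangle $[-R',R']\times[-|y|,|y|]$ around $p_k$ has no singularity;
\item $\Pi^K(\omega+(0,y))$ contains a point $v'=(h',c')$ within $\eta'$ of $v$.
\end{enumerate}
By (3), the point $\omega_0'=l_{v'}^{-1}(\omega+(0,y))$ lies in $K$. By (2),
\[
\omega_0'=g_{\log(c'/c)}\,\phi_{c(h'-h)e_k}\,\tau_{(0,(y/c)e_k)}\,\omega_0 .
\]
If $\eta'$ is small enough, Proposition~\ref{drift}(1) applies. Evaluating $\ell$ gives $y/c+\log(c'/c)=o(y)$, that is, $c'+y=c+o(y)$. Finally, (2) and \eqref{horiz} show that $v'+(0,y)\in\Pi(\omega+w)+w$. So $(\omega,v)$ is matched when $y$ is small.
\end{proof}

\begin{lem}[The key estimate]\label{estimate}
Let $B\subset\R^2$ be a square, $y\in\R$ and $R>0$. Put $S_T=[-R,R]\times[T,4T]$. Then, as $T\to\infty$,
\[
\frac1T\int_{S_T}\int\bigl|\Pi_{\omega+(0,y)}\bigl(B+v-(0,y)\bigr)-\Pi_\omega(B+v)\bigr|\,d\lambda(\omega)\,dv\longrightarrow0 .
\]
\end{lem}

\begin{proof}
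Assume $y\neq0$. For large $T$, all the squares $B+v$ lie in $S_T'=[-R',R']\times[T/2,5T]$, with $R'$ fixed. Let $Q=[-3,3]\times[1/2,5]$. Then $S_T'$ is covered by the sets $b_jQ$, where $b_j=g_{-\log T}\,u_j$ and $j$ ranges over the integers with $|j|\le2R'T+1$. The vectors
\[
b_j^{-1}(0,y)=(-jy/T,\;y/T)
\]
have bounded first coordinate, so Lemma~\ref{match} applies to them uniformly.

Let $\eta>0$. There is a constant $C$, independent of $\eta$, $j$ and $T$, such that $b_j$ maps $[-\eta,\eta]\times[-\eta|y|/T,\eta|y|/T]$ into
\[
P=[-C\eta/T,\;C\eta/T]\times[-C\eta,\;C\eta].
\]
Also, $b_j^{-1}(2P)$ has diameter $O(\eta)$. Call a point $v\in\Pi(\omega)$ \emph{good} if
\begin{itemize}
\item $\Pi(\omega+(0,y))+(0,y)$ has a point in $v+P$, which we call a partner of $v$; and
\item $\Pi(\omega)$ has no point other than $v$ in $v+2P$.
\end{itemize}
Distinct good points have distinct partners.

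Let $\sigma(\eta)$ be the $\bM$-measure of the pairs $(\omega,v)\in\Omega\times Q$ for which $\Pi(\omega)$ has another point within distance $O(\eta)$ of $v$. By local finiteness, $\sigma(\eta)\to0$ as $\eta\to0$. Now apply Lemma~\ref{match} in each set $b_jQ$, using the invariance of $\bM$. It shows that the pairs in $\Omega\times S_T'$ that are not good have measure at most $O(T)\bigl(\sigma(\eta)+o(1)\bigr)$.

The positive part of $\Pi_\omega(B+v)-\Pi_{\omega+(0,y)}(B+v-(0,y))$ is at most $\kappa$ times the number of points of $\Pi(\omega)\cap(B+v)$ that are not good, or lie within $2C\eta$ of the boundary of $B+v$. Its integral is therefore at most $O(T)\bigl(\sigma(\eta)+\eta+o(1)\bigr)$. Both terms have $\lambda$-mean $|B|$, so the negative part has the same integral. Let $T\to\infty$, and then $\eta\to0$.
\end{proof}

\subsection*{Completion of the proof of Proposition~\ref{key}}
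Let $B$ be a square centered at $0$ whose side is the reciprocal of a positive integer. For $z\in\cX^{k-1}$ and $p\in M_z$, put $F_c(p,v)=\Pi_{(z,p)}\bigl(B+v+(0,c)\bigr)$ and
\[
D_n(z,B,c)=\int_{|y|\le n}\int_{|v|\le n}\int_{M_z}\bigl|F_c\bigl(p+(0,y),v-(0,y)\bigr)-F_c(p,v)\bigr|\,dp\,dv\,dy .
\]
By Lemma~\ref{estimate} and dominated convergence in $y$, the average of $D_n$ over $z$ and over $c\in[2T,3T]$ tends to $0$ as $T\to\infty$. By Fatou's lemma, almost every $z$ has the following property: for each $B$ there are $c_n\to\infty$ with $D_n(z,B,c_n)\to0$.

Fix such a $z$ that satisfies \eqref{mean}, and for which $\Pi_{(z,p)}$ is defined for almost every $p$. We may assume that $M_z$ has no horizontal saddle connection, and that its period group $\Lambda$ is not discrete.

The first return of the horizontal flow to a vertical segment cuts $M_z$, up to a null set, into finitely many open rectangles $\Delta_i$. Identify each with a plane rectangle containing $0$, and put
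\[
C_0=\max_i\frac{\pi(2+\diam\Delta_i)^2}{|\Delta_i|}.
\]
Choose $N\ge2C_0/\kappa$ distinct periods $\theta_1,\dots,\theta_N$ in the unit disc. Then choose $B$ so small that the squares $B+\theta_j$ are disjoint. Write $F_n$ for $F_{c_n}$.

For any open rectangle $\Delta\subset M_z$ without singularities, with horizontal and vertical sides and a chosen chart, let
\[
\bar F_{n,\Delta}(v)=\frac1{|\Delta|}\int_\Delta F_n(p,v-p)\,dp .
\]
By \eqref{horiz}, $F_n(p,v-p)$ does not change when $p$ moves horizontally in $\Delta$. Since $D_n\to0$, it follows that
\begin{equation}\label{flat}
F_n(p,v-p)-\bar F_{n,\Delta}(v)\longrightarrow0\quad\text{in $L^1(\Delta\times Q)$ for every bounded $Q\subset\R^2$.}
\end{equation}

So if two rectangles overlap, and their charts agree on a piece of the overlap, then their functions $\bar F_n$ differ by a sequence that tends to $0$ in $L^1_{\rm loc}$. Cover a closed loop by a chain of such rectangles. The chart comes back translated by the period of the loop. Hence
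\begin{equation}\label{periodic}
\bar F_{n,\Delta}(\,\cdot+\theta)-\bar F_{n,\Delta}\longrightarrow0\quad\text{in $L^1_{\rm loc}$, for every $\theta\in\Lambda$.}
\end{equation}

For $p\in\Delta_i$, the squares $B+\theta_j+v-p$ are disjoint, and they lie in the disc of radius $2+\diam\Delta_i$ about $v$. So \eqref{mean} gives
\[
\sum_{j=1}^N\bar F_{n,\Delta_i}(v+\theta_j)\le C_0 .
\]
Combining this with \eqref{flat} and \eqref{periodic}, we obtain
\[
F_n(p,v-p)\le\frac{C_0}N+E_n(p,v)\le\frac\kappa2+E_n(p,v)\qquad(p\in\Delta_i),
\]
where $E_n\ge0$, and $E_n\to0$ in $L^1(\Delta_i\times Q)$ for every bounded $Q$. But $F_n$ takes values in $\kappa\mathbb Z$. Hence $F_n(p,v-p)\le2E_n(p,v)$. Summing over $i$ gives
\[
\int_{|v|\le1}\int_{M_z}F_n(p,v)\,dp\,dv\longrightarrow0 .
\]
By \eqref{mean}, this integral equals $\pi|B|$ for large $n$. This contradiction proves Proposition~\ref{key}.\qed

\subsection*{Several marked points}

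\begin{proof}[Proof of Theorem~\ref{main}]
If $a\in X_\cL$, then $m_\cL$ is $\psi$-invariant. It is ergodic by Lemma~\ref{mautner} and Theorem~\ref{known}(4). The same holds for its translates, because $\phi_h$ commutes with $\psi$.

Conversely, let $\mu$ be ergodic. Choose a maximal set $I$ of coordinates, possibly empty, such that $\mu$ projects to Lebesgue measure on $\cX^I$. If $I$ contains every coordinate, then $\mu=\lambda$ and we are done. For $j\notin I$, let $\mu^j$ be the projection of $\mu$ to $\cX^{I\cup\{j\}}$. By Proposition~\ref{key} and Corollary~\ref{inX}, $\mu^j$ is a horizontal translate of an affine measure $m_{\cL_j}$ that is invariant under $\phi_{ta}$.

By the maximality of $I$, the submanifold $\cL_j$ is proper, so $\dim\cL_j\le\dim\cX^I$. Its affine measure projects to Lebesgue measure on $\cX^I$. Hence the projection $\cL_j\to\cX^I$ is a linear isomorphism in local coordinates. This has two consequences. The fiber measures of $\mu^j$ over $\cX^I$ are atomic. Also, $X_{\cL_j}$ projects onto $\R^I$, so $\mu^j=(\phi_{h_je_j})_*m_{\cL_j}$ for some $h_j\in\R$.

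Let $\nu$ be the relatively independent joining of the measures $m_{\cL_j}$ over $\cX^I$, and let $h=\sum h_je_j$. Then $\nu$ is invariant under $AU\ltimes\R a$. Since the fibers are atomic, $(\phi_{-h})_*\mu$ is absolutely continuous with respect to $\nu$. Its density is $\psi$-invariant, so it is $\phi_{ta}$-invariant by Lemma~\ref{mautner}. Thus $a\in X$, and Corollary~\ref{inX} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{covers}]
By Theorem~\ref{main}, some $(\phi_h)_*\mu$ projects to a measure $m_\cL$ with $a\in X_\cL$. It is then absolutely continuous with respect to the lift of $m_\cL$ to $\cY$. This lift is invariant under $G$ and $\phi_{ta}$. By Lemma~\ref{mautner} and Theorem~\ref{known}(4), so is the density.
\end{proof}

\section{Covers of tori}\label{tori}

In this section we prove Theorem~\ref{torusthm}. For $z\in\cX^k$ and $w\in\R^2$, let $z+wa$ be the result of translating each $p_i$ by $a_iw$. Regard the origin as a point $p_0$ with speed $a_0=0$, and add all the pairs $\{0,i\}$ to $J$. As before, $o=(0,1)$.

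The map $z\mapsto z+oa$ conjugates $\psi$ to $U$ on $\cX^k$. So, by Ratner's Theorem \cite{RatnerMeas} in the form \cite[Thm.~2.6]{EMM}, a horizontal translate of any ergodic measure projects to Haar measure on $\cO-oa$, for some closed orbit $\cO$ of a group $G\ltimes W$.

For $v\in\HH$, let $\nu_v$ be Haar measure on $\cO-va$, and let $\tilde\nu_v$ be its lift to $\cY$. Assume that the lift is not zero. It is then carried by $\Omega_\cY$, because a nonzero vector joining two of the points of $z\in\cO$ has a prescribed height with probability zero. Every measure that projects to $\nu_o$ is absolutely continuous with respect to $\tilde\nu_o$. It therefore suffices to prove the following.

\begin{prop}\label{components}
Up to a $\tilde\nu_o$-null set, every $\psi$-invariant set $E$ is a union of connected components of $\pi^{-1}(\cO-oa)$.
\end{prop}

Let $AU\ltimes\R$ act on $\Omega_\cY$, with $x\in\R$ acting by $\phi_{xa}$. Let it act on $\HH$, with $x$ translating by $(-x,0)$. Then $l_*\tilde\nu_v=\tilde\nu_{lv}$, and the stabilizer of $o$ is $\psi_\R$. So we may put $E_v=lE$ whenever $lo=v$.

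A \emph{loop} will mean a closed polygonal path $w(t)$ in $\R^2$, based at $0$, with horizontal and vertical sides. If the path $z+w(t)a$ stays in $\cX^k_J$, then lifting it permutes the fiber $\pi^{-1}(z)$.

\begin{lem}\label{loops}
Fix a loop. The $\tilde\nu_{(0,c)}$-measure of the points of $E_{(0,c)}$ that the loop does not carry into $E_{(0,c)}$ tends to $0$ as $c\to\infty$.
\end{lem}

\begin{proof}
Let $\tilde\tau_w$ be the lift to $\cY$ of the straight motion by $wa$. Where it is defined, it takes $\tilde\nu_v$ to $\tilde\nu_{v-w}$. If $w$ is horizontal, it takes $E_v$ to $E_{v-w}$. So it is enough to consider $w=(0,y)$ and $v=(h,c)$, with $h,y$ fixed and $c\to\infty$.

Conjugate by the matrix $\left(\begin{smallmatrix}1/c&h\\0&c\end{smallmatrix}\right)$, which takes $o$ to $v$. This replaces $v$ by $o$, and $w$ by $w_c=(-hy,y/c)$. Choose $l_c\to\phi_{-hya}$ with $l_co=o-w_c$. The partial maps $l_c^{-1}\tilde\tau_{w_c}$ preserve $\tilde\nu_o$, and they converge to the identity at each point of $\Omega_\cY$. Hence they carry all of $E$ into $E$, except for a set whose measure tends to $0$.
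\end{proof}

Let $\cX'\subset\cX^k$ be the open set where $p_i\neq p_j$ for those $\{i,j\}\in J$ that have $a_i=a_j$. For $z\in\cX'$, we have $z+wa\in\cX^k_J$ for all $w$ outside a discrete subset of $\R^2$. Pull the covering $\pi$ back to this punctured plane. We call its connected components the \emph{classes} of $z$, and denote their number by $n(z)$. If $z\in\cX^k_J$, the classes correspond to the orbits of the loops on $\pi^{-1}(z)$.

The function $n$ is invariant under $G$ and under translation by $\R^2a$. Finitely many loops generate the classes at a given point, and they persist at nearby points. So $n$ is upper semicontinuous, and the classes form a covering space over any set on which $n$ is constant.

Let $\cO'$ be the closure of $\cO+\R^2a$. It is a closed orbit of some $G\ltimes W'$, and $G$ is ergodic for the Haar measures of both $\cO$ and $\cO'$. Let $n_0$ be the minimum of $n$ on $\cO\cap\cX'$. By invariance and semicontinuity, $n\ge n_0$ on $\cO'\cap\cX'$. Therefore
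\[
\cV=\{z\in\cO'\cap\cX':n(z)=n_0\}
\]
is open in $\cO'$. It is $G$-invariant and meets $\cO$, so it is conull in both $\cO$ and $\cO'$. For the same reason, $\cO'\cap\cX^k_J$ is conull in $\cO'$.

\begin{lem}\label{saturated}
Almost every fiber of $E$ is a union of classes.
\end{lem}

\begin{proof}
First, $\nu_{(0,c)}$ converges to the Haar measure $\nu'$ of $\cO'$ as $c\to\infty$. To see this, identify the fiber over $g$ with the fixed torus $(\R^2/\mathbb Z^2)^k$. The fiber measure of $\nu_{(0,c)}$ is then a fixed measure translated by $-c(g^{-1}o)a$. Consider a character that is nontrivial on $\R^2a$. The translation multiplies the corresponding Fourier coefficient by $e^{ic\,\xi(g^{-1}o)}$, for a nonzero linear form $\xi$. By the Riemann--Lebesgue lemma, this tends weakly to $0$ as a function of $g$. The other coefficients do not change. This proves the convergence.

Given $\zeta>0$, there are a finite set of loops and an open set $\cV'\subset\cV\cap\cX^k_J$ with $\nu'(\cV')>1-\zeta$, such that at each point of $\cV'$ some of these loops generate the classes. For large $c$ we have $\nu_{(0,c)}(\cV')>1-\zeta$. By Lemma~\ref{loops}, the fiber of $E_{(0,c)}$ is then a union of classes with probability at least $1-2\zeta$. But $E_{(0,c)}=g_{-\log c}E$, and $G$ takes classes to classes. So this probability does not depend on $c$, and it equals $1$.
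\end{proof}

\begin{proof}[Proof of Proposition~\ref{components}]
Let $\bar\cY\to\cO\cap\cV$ be the finite covering whose fiber over $z$ is the set of classes of $z$. The group $G$ acts on it. Send each point above $z-oa$ to its class. This map is continuous, and it intertwines $\psi$ with $U$. By Lemma~\ref{saturated}, $E$ is the preimage of a $U$-invariant set $\bar E\subset\bar\cY$, up to a null set.

By Theorem~\ref{known}(4), $\bar E$ is $G$-invariant. The partially defined translation by a horizontal or vertical vector of $W$ can be conjugated by $A$ arbitrarily close to the identity. So it too preserves $\bar E$ almost everywhere. Thus the indicator function of $\bar E$ agrees almost everywhere with a locally constant function. The same then holds for $E$ above $(\cO\cap\cV)-oa$.

Finally, $\cO\smallsetminus\cV$ is a proper closed $G$-invariant set. By \cite{RatnerEqui}, it is a countable union of smaller closed orbits of groups $G\ltimes W''$. Each has codimension at least two. So removing this set does not disconnect any connected open subset of $\cO$, and the proposition follows.
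\end{proof}

\section{Averages along orbits}\label{orbits}

In this section $\cN$ is the orbit of a non-arithmetic Veech surface, and no $a_i$ is zero. We use the description of point markings by Apisa and Wright \cite[Thms.~1.2, 1.3 and \S3]{AW}. It says that on a proper affine invariant submanifold $\cL\subset\cX^k$, one of the following holds:
\begin{itemize}
\item some $p_i$ is one of the finitely many periodic points of the surface;
\item for some $i\neq j$, the images of $p_i$ and $p_j$ in $M_{\min}$ are equal, or are exchanged by $\iota$.
\end{itemize}
Accordingly, $X_\cL$ is contained in $\{x_i=0\}$, in $\{x_i=x_j\}$, or (if $\iota$ exists) in $\{x_i=-x_j\}$.

\begin{proof}[Proof of Theorem~\ref{equi}\textup{(1)}]
The horocycle of the underlying surface is not periodic, so it is equidistributed in $\cN$ \cite{DaniSmillie}. The fibers of $\cX^k$ are compact. Hence every weak limit $\nu$ of the orbit averages is a probability measure that projects to $m$.

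In Lemma~\ref{avoid}, fix $\rho$, let $\epsilon\to0$, and then let $S\to\infty$. This shows that $\nu(\Omega)=1$. Each $\psi_t$ is defined and continuous near every point of $\Omega$, so $\nu$ is $\psi$-invariant. Almost all of its ergodic components are measures over $\cN$. Since $a$ is not resonant, it lies in $X_\cL$ only for $\cL=\cX^k$. By Theorem~\ref{main}, $\nu=\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{equi}\textup{(2)}]
We use a Baire category argument, as is done for horocycles in \cite{CSW}. Keep the two resonant points and map them to $M_{\min}$. If their speeds are opposite, apply $\iota$ to the second. This gives a continuous open map that commutes with the flows. So we may assume that $k=2$, that $a_1=a_2$, and that the surfaces are their own minimal quotients. After rotating by $\pi$ if necessary, $a_1>0$.

Choose a cone point of angle greater than $2\pi$, and a separatrix $O$ leaving it to the right. Let $I_1$ and $I_2$ be the incoming separatrices at angles $\pi$ and $-\pi$ from $O$. They are distinct. Call $(M,p_1,p_2)$ a \emph{twin pair} if $M$ has no horizontal saddle connection, and $p_1\in I_1$ and $p_2\in I_2$ are at the same distance from the cone point.

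Twin pairs are dense in $\cX^2$. Indeed, fix $M$ and vary the distance. The two points are distinct and move in the same direction. So, by the description above, only countably many of these pairs lie on proper affine invariant submanifolds. Any other pair has a dense $AU$-orbit, by Theorem~\ref{known}(3), and this orbit consists of twin pairs.

Choose a continuous function $f\colon\cX^2\to[0,1]$ that equals $1$ on the diagonal and has $\lambda(f)<1/4$. Let $\mathcal G_n^+$ be the set of points whose orbit, for some $T\ge n$, is defined on $[0,T]$ and gives $f$ an average greater than $3/4$ there. Define $\mathcal G_n^-$ in the same way, with an average less than $1/2$. Both sets are open. The set $\mathcal G_n^-$ is dense, because $\lambda$ is ergodic.

To see that $\mathcal G_n^+$ is dense, take a twin pair that reaches the cone point at time $t_0$, and fix $T>\max(n,4t_0)$. Move $p_1$ up by $\epsilon$ and $p_2$ down by $\epsilon$. The two points now pass the cone point and continue on the two sides of $O$. As $\epsilon\to0$, the orbit converges to the diagonal at every time in $(t_0,T]$. So the perturbed pair lies in $\mathcal G_n^+$ for small $\epsilon$.

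The averages of $f$ diverge on the residual set $\bigcap_n(\mathcal G_n^+\cap\mathcal G_n^-)$. The set $\Omega$ is residual, and so is the set of points whose surface has an equidistributed horocycle. On the latter set no mass escapes. Hence the points of the intersection are not generic for any measure.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{intro}]
If $M$ does not cover a torus, apply Theorem~\ref{equi}(1) with $k=1$. Suppose instead that $M$ covers $\R^2/\Lambda$ as in Example~\ref{example}. Since $\Lambda$ has no nonzero horizontal vector, the line of height $-1$ meets the images of the singularities only finitely often. So for large $h$, a ray starting above $(h,-1)$ is infinite. For this ray, $u_t\gamma(t)$ lies above the point $(h,-1)$ of $\R^2/u_t\Lambda$ for all $t$. The curve \eqref{curve} therefore stays in a proper closed subset of $\cX^1$.
\end{proof}

\end{document}
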